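# Adding cusps one at a time: a short proof of systole growth for finite area hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balacheff, Makover and Parlier proved that the maximal systole in signature $(g,n)$ strictly increases when a cusp is added, provided $n\le 2$, and that it is at least $U\ln(g/(n+1))$. We deduce both statements from one elementary lemma, in which an area count locates the new cusp. The lemma also improves their explicit lower bound and extends the monotonicity to $n=3$ in genus at least $2$.

## 1. Introduction

Hyperbolic surfaces are complete, connected and oriented. A surface of *signature* $(g,n)$ has finite area, genus $g$ and $n$ cusps. Its *systole* $\operatorname{sys}(M)$ is the length of a shortest closed geodesic. Let $\operatorname{sys}(g,n)$ be the maximum of the systole in signature $(g,n)$. This maximum exists by Mumford's compactness theorem [Mu, Ber].

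Buser and Sarnak [BS] proved that there is a constant $U>0$ such that

$$U\ln g\le \operatorname{sys}(g,0)\le 2\ln(4g-2)\qquad\text{for all } g\ge2. \tag{1}$$

Fix any such $U$. Letting $g\to\infty$ shows that $U\le2$.

**Theorem** (Balacheff–Makover–Parlier [BMP]).

1. *If $2g-2+n>0$ and $n\le2$, then $\operatorname{sys}(g,n)<\operatorname{sys}(g,n+1)$.*
2. *If $g\ge2$ and $n\ge0$, then $\operatorname{sys}(g,n)\ge U\ln\dfrac{g}{n+1}$.*

### Previous work

The only earlier proof I know is that of [BMP]. I follow the statement and numbering of the arXiv version. That proof treats the two parts separately, with four auxiliary results.

- For part 1, it takes a maximal embedded disc and studies the loops through its points of self-tangency. The bigon criterion, a case analysis and perturbations of the centre show that the radius is at least half the systole (Lemma 2). The surface is then punctured at the centre, and curves are pulled tight against the puncture (Lemma 1).
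- For part 2, it punctures a closed surface at centres of a maximal disc packing (Proposition 2). This needs a second length estimate, proved by reducing to simple curves and taking minimal piecewise geodesic representatives (Proposition 1).

The second argument gives, for $n\ge1$, the explicit bound

$$\operatorname{sys}(g,n)\ge\min\Big\{U\ln g,\ 2\operatorname{arccosh}\Big(1+\frac{2g-2}{n}\Big)\Big\}. \tag{2}$$

Upper bounds for surfaces with cusps are due to Schmutz [Sc], Adams [Ad] and Fanoni–Parlier [FP]. For closed surfaces of every sufficiently large genus, explicit lower bounds have been obtained by Liu–Petri [LP] and by Cai [Ca], whose bound is $\ln g-12\ln\ln g$.

### What is new

The idea of removing a point and applying the Schwarz lemma is taken from [BMP], who follow Brooks [Br]. The new step is the choice of the point.

If $2r\le\operatorname{sys}(M)$, then all noncontractible closed curves shorter than $2r$ lie in $n$ immersed cusp regions of total area at most $2n\sinh r$. *Any point outside these regions can be removed.* Areas of embedded cusp regions are a familiar source of upper bounds for the systole [Sc, Ad, FP]. Here we only need the regions not to cover the surface, so there is no embeddedness or disjointness to check.

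This gives one lemma in place of the four results above, and the two parts of the Theorem are two choices of $r$. The proof needs no extremal disc, perturbation, intersection theory, packing, or minimisation of curves in an incomplete surface. It occupies Sections 3 and 4. Section 5 records two further consequences of the lemma.

## 2. Standard facts

We use the following textbook facts; see [Bea] and [Mi, §§1–2]. Curves are piecewise smooth and need not be simple. Let $\mathbb H$ be the upper half-plane, and put $C=\mathbb H/\langle z\mapsto z+1\rangle$. The map $z\mapsto e^{2\pi iz}$ identifies $C$ with the punctured unit disc.

**(F1) Areas and distances.** A surface of signature $(g,n)$ has area $2\pi(2g-2+n)$. A hyperbolic disc of radius $r$ has area $2\pi(\cosh r-1)$. For $z\in\mathbb H$ and real $k$,
$$\sinh\frac{d(z,z+k)}2=\frac{|k|}{2\operatorname{Im}z}.$$

**(F2) Closed curves.** A closed geodesic minimises length in its free homotopy class. The cusps of a surface $M$ of signature $(g,n)$ give holomorphic, locally isometric coverings $f_1,\dots,f_n\colon C\to M$. A noncontractible closed curve in $M$ either is freely homotopic to a closed geodesic, or lifts under some $f_j$ to a noncontractible closed curve in $C$. These are the cases of a hyperbolic and of a parabolic deck transformation.

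**(F3) Uniformisation and Schwarz–Pick.** If $M$ has signature $(g,n)$, then the Riemann surface $M\setminus\{p\}$ carries its own complete hyperbolic metric, of signature $(g,n+1)$. A holomorphic map between hyperbolic surfaces does not increase lengths. Unless it is a covering, it strictly shortens every nonconstant curve.

## 3. Adding one cusp

**Lemma.** *Let $M$ have signature $(g,n)$ and put $m=2g-2+n$. Suppose that*
$$0<2r\le\operatorname{sys}(M)\qquad\text{and}\qquad n\sinh r<\pi m .$$
*Then there is a point $p\in M$ such that:*

*(a) the open disc of radius $r$ about $p$ is embedded, and hence $\cosh r\le m+1$;*

*(b) the surface $M'=M\setminus\{p\}$, with its own hyperbolic metric, has $\operatorname{sys}(M')>2r$.*

**Proof.** Call a closed curve in $M$ *short* if its length is less than $2r$. Consider
$$H=\Big\{[z]\in C:\ \operatorname{Im}z>\frac1{2\sinh r}\Big\}.$$
This region is conformally a punctured disc. Integrating $dx\,dy/y^2$ shows that its area is $2\sinh r$.

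*Every short noncontractible curve lifts, under some $f_j$, to a closed curve in $H$.* Indeed, such a curve is shorter than the systole, so by (F2) it lifts to a noncontractible closed curve in $C$. If $[z]$ is any point of this lift, then $d(z,z+k)<2r$ for some integer $k\ne0$. By (F1), $[z]\in H$.

The sets $f_j(H)$ have total area at most $2n\sinh r<2\pi m=\operatorname{area}(M)$. We can therefore choose
$$p\in M\setminus\big(f_1(H)\cup\dots\cup f_n(H)\big).$$

(a) No short noncontractible curve passes through $p$. So distinct lifts of $p$ to $\mathbb H$ are at distance at least $2r$, and the open disc of radius $r$ about $p$ is embedded. Comparing areas gives $\cosh r-1\le m$.

(b) Suppose that $M'$ has a closed geodesic $\gamma$ of length at most $2r$. The inclusion $M'\to M$ is not a covering, so $\gamma$ is short in $M$ by (F3). We claim that $\gamma$ is the image of a closed curve under a holomorphic map from a punctured disc to $M'$.

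- If $\gamma$ is noncontractible in $M$, it lifts to $H$ under some $f_j$, and $f_j(H)\subset M'$ by the choice of $p$.
- If $\gamma$ is contractible in $M$, it lifts to a closed curve in $\mathbb H$ of length less than $2r$. This curve lies in the open disc $B$ of radius $r$ about one of its points. Any two points of $B$ are less than $2r$ apart, so $B$ contains at most one lift of $p$. Delete this lift from $B$ or, if there is none, delete any point off the curve. The resulting punctured disc contains the curve and projects into $M'$.

This proves the claim. Identify the punctured disc conformally with $C$. The homotopy $z\mapsto z+it$, with $t\to\infty$, makes the length of any closed curve in $C$ tend to $0$. By (F3), $\gamma$ is therefore freely homotopic in $M'$ to curves of arbitrarily small $M'$-length. By (F2), this is impossible for a closed geodesic. ∎

## 4. Proof of the Theorem

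**Part 1.** Let $M$ realise $\operatorname{sys}(g,n)$, and put
$$m=2g-2+n,\qquad r=\min\big\{\tfrac12\operatorname{sys}(M),\ \operatorname{arcsinh}(m+1)\big\}.$$
Since $m>0$ and $n\le2$, we have $g\ge1$, and so $n\le m$. Hence
$$n\sinh r\le nm+n\le 3m<\pi m,$$
and the Lemma applies. By (a), $\sinh r<\cosh r\le m+1$, so the minimum defining $r$ must be $\frac12\operatorname{sys}(M)$. By (b),
$$\operatorname{sys}(g,n+1)>2r=\operatorname{sys}(g,n).$$

**Part 2.** Put $r=\frac U2\ln\frac g{n+1}$. We may assume that $r>0$. Since $U\le2$, we have $\sinh r<e^r\le g/(n+1)$. Hence
$$k\sinh r<g<\pi(2g-2+k)\qquad\text{for }0\le k<n .$$
By (1), some closed surface of genus $g$ has systole at least $2r$. Starting from this surface, apply the Lemma $n$ times. The result has signature $(g,n)$ and systole at least $2r=U\ln\frac{g}{n+1}$. ∎

## 5. Two further consequences

Nothing in this section is needed for the Theorem.

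**Corollary 1.** *For $g\ge2$ and $n\ge2$,*
$$\operatorname{sys}(g,n)\ge\min\Big\{\operatorname{sys}(g,0),\ 2\operatorname{arcsinh}\Big(\pi\Big(1+\frac{2g-2}{n-1}\Big)\Big)\Big\}.$$

**Proof.** Let $2r>0$ be smaller than the right-hand side. The ratio $(2g-2+k)/k$ decreases for $k\ge1$, so $k\sinh r<\pi(2g-2+k)$ for $0\le k<n$. Apply the Lemma $n$ times, starting from a surface that realises $\operatorname{sys}(g,0)$. This gives $\operatorname{sys}(g,n)>2r$. ∎

For $x\ge1$ we have $\operatorname{arcsinh}(\pi x)>\ln(2\pi x)>\operatorname{arccosh}x+\ln\pi$. So Corollary 1 implies (2) for $n\ge2$, and improves its second term by more than $2\ln\pi$.

The proof of part 1 uses the hypothesis $n\le2$ only to get $n(m+1)<\pi m$. This inequality also holds for $n=3$ and $g\ge11$, so the same proof covers those cases. To reach smaller genera, we replace the area bound in (a) by a sharp theorem of DeBlois [De]: *if a surface of signature $(g,n)$ contains an embedded open disc of radius $\rho$, then*

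$$3(4g+n-2)\,\alpha+2n\,\beta\ge2\pi,\quad\text{where }\ \alpha=2\arcsin\frac1{2\cosh\rho},\quad \beta=\arcsin\frac1{\cosh\rho}. \tag{3}$$

**Corollary 2.** *For every $g\ge2$, $\operatorname{sys}(g,3)<\operatorname{sys}(g,4)$.*

**Proof.** Let $M$ realise $\operatorname{sys}(g,3)$. Here $m=2g+1\ge5$. Define $\rho$ by $\sinh\rho=1.04\,m$.

Convexity of $\arcsin$ on $[0,1]$ gives $\alpha\le\beta=\arctan(1/\sinh\rho)$. So the left side of (3) is at most
$$(6m+3)\arctan\frac1{1.04\,m}.$$
For $m=5$ this equals $6.269\ldots<2\pi$. For $m\ge7$ it is at most $(6m+3)/(1.04\,m)\le45/7.28<2\pi$. Hence $M$ contains no embedded disc of radius $\rho$.

Since $3\sinh\rho=3.12\,m<\pi m$, the Lemma applies with $r=\min\{\frac12\operatorname{sys}(M),\rho\}$. By (a), $r\ne\rho$. By (b), $\operatorname{sys}(g,4)>2r=\operatorname{sys}(g,3)$. ∎
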